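\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{as}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\caN}{\mathcal{N}}
\newcommand{\caE}{\mathcal{E}}
\newcommand{\caS}{\mathcal{S}}
\newcommand{\caC}{\mathcal{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\arsinh}{arsinh}

\title{A classical adiabatic theorem through bifurcations\\ of analytic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

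\begin{abstract}
We prove an adiabatic theorem for Newton's equation with a slowly varying real analytic potential, without friction and in any number of degrees of freedom. If a continuous curve of local minima is isolated from the other critical points, then every solution that starts close to it follows it with a power-law error, however degenerate the minima are. If the curve bifurcates, and the saddles that branch off have a negative Hessian eigenvalue, then all solutions outside a set of stretched exponentially small measure follow one of the continuous branches of minima, for as long as that branch exists. No integrability, ergodicity or normal form is assumed, and the condition on the saddles cannot be dropped. The result applies to the simulated bifurcation dynamics for every coupling matrix.
\end{abstract}

\section{Introduction}

A mechanical system which rests in a stable equilibrium is expected to stay near a stable equilibrium when its parameters are changed slowly. This expectation underlies the quasi-static description of buckling, of structural transitions and of spontaneous symmetry breaking. Its quantum counterpart has long been a theorem~\cite{BF,Kato}, even in the absence of a spectral gap~\cite{AE}.

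In the slow time $s\in[0,1]$, the classical problem concerns the equation
\begin{equation}\label{eq:Newton}
\eps x'=p,\qquad \eps p'=-\nabla U_s(x),\qquad x,p\in\R^n,\quad 0<\eps\ll1 .
\end{equation}
Suppose that $\omega_s$ is a continuous curve of local minima of $U_s$. If the Hessian at $\omega_s$ is positive definite for every $s$, solutions starting near $(\omega_0,0)$ follow $\omega_s$, see~\cite{Nardini}, and see~\cite{BS} for the corresponding result for the Gross--Pitaevskii equation. This hypothesis fails at every bifurcation. There the frequency of small oscillations drops to zero, and the motion is no longer fast compared with the driving, whatever the value of $\eps$.

For $n=1$ the action is an adiabatic invariant~\cite{AKN}. Its behaviour at separatrices is understood~\cite{Neishtadt}, and the passage through a pitchfork is described by the second Painlev\'e equation~\cite{Maree,Kristiansen}. For $n\geq2$, the available adiabatic invariants require the frozen system to be integrable, or ergodic on its energy surfaces~\cite{AKN,LM}. Near a degenerate minimum neither can be expected. Nor is the question settled by energy conservation alone: a particle in a flat well which subsequently stiffens has its excess energy multiplied by an unbounded factor.

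The problem has gained practical interest with the simulated bifurcation algorithm~\cite{GTD}. It searches for ground states of Ising models by integrating~\eqref{eq:Newton} for a quartic potential through a cascade of bifurcations, on the premise that the trajectory keeps following a minimum, see also~\cite{Pawlowski}. In discussing the numerical success of such machines, Goto~\cite{Goto} points out that classical mechanics has no general adiabatic theorem which would account for it.

We prove such a theorem for analytic potentials. Theorem~\ref{thm:isolated} removes the nondegeneracy hypothesis when there is no bifurcation. Theorem~\ref{thm:ground} shows that the system remains in its ground state when there are no spurious local minima. Both follow from Theorem~\ref{thm:general}. It allows bifurcations of any corank and codimension, as well as continua of minima, and states that almost all solutions follow a continuous branch of minima until this branch ceases to exist. It does not say which branch is selected. Its only hypothesis besides analyticity is shown to be indispensable in Proposition~\ref{prop:example}.

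We close with a few words on the nearest results. In several degrees of freedom, the passage through a symmetry breaking transition has been solved for an integrable family of coupled Painlev\'e equations~\cite{TSCS,Sinitsyn}. This gives much finer information than our theorem, but it relies on a Lax pair. The paper~\cite{LWXY} relates the minima of the simulated bifurcation potential to the Ising problem and studies the transit and capture of orbits for that potential. The quasi-static limits in~\cite{Agostiniani,SS} allow degenerate critical points, but they need friction, which removes the energy of the oscillations. Finally, the autonomous counterpart of our problem is the Lagrange--Dirichlet theorem, whose converse for analytic potentials was established very recently~\cite{Yuan,BJK}.

\section{Results}

Let $B\subset\R^n$ be an open ball.

\begin{as}\label{as:analytic}
The function $U(s,x)=U_s(x)$ is real analytic in a neighbourhood of $[0,1]\times\overline B$.
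\end{as}

The values of $U$ elsewhere play no role, and we take $U$ smooth and compactly supported on $\R^{1+n}$. The flow of~\eqref{eq:Newton} is then global and preserves Lebesgue measure on $\R^{2n}$, so that a set of solutions has a well defined measure. Along a solution we write
\begin{equation}\label{eq:balance}
K=\tfrac12|p|^2,\qquad H=K+U_s(x),\qquad\text{so that}\qquad H'=\partial_sU(s,x).
\end{equation}

We begin with a minimum which may degenerate but does not bifurcate.

\begin{theorem}\label{thm:isolated}
Let Assumption~\ref{as:analytic} hold and let $\omega:[0,1]\to B$ be continuous. Suppose that there is $r>0$ such that, for every $s$, the point $\omega_s$ is a local minimum of $U_s$ and the only critical point of $U_s$ within distance $r$ of $\omega_s$. Then there are $\alpha,\delta_0>0$ such that, for $0<\eps\le\delta\le\delta_0$, every solution with $|x(0)-\omega_0|+|p(0)|\le\delta$ satisfies
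\[
\sup_{s\in[0,1]}\big(|x(s)-\omega_s|+|p(s)|\big)\le\delta^\alpha .
\]
\end{theorem}

In the presence of bifurcations some solutions must be excluded, as the solution $x\equiv0$ for $U_s(x)=x^4-sx^2$ shows. A critical point is called a \emph{strict saddle} if the Hessian there has a negative eigenvalue.

\begin{theorem}\label{thm:ground}
Let Assumption~\ref{as:analytic} hold. Suppose that the set $M_s$ of minimizers of $U_s$ on $\overline B$ lies in $B$ for every $s$, and that for all but finitely many $s$ every other critical point in $B$ is a strict saddle. Then there are $\alpha,\delta_0>0$ such that, for $0<\eps\le\delta\le\delta_0$, the solutions with $\dist(x(0),M_0)+|p(0)|\le\delta$ satisfy
\[
\sup_{s\in[0,1]}\big(H(s)-\min_{\overline B}U_s\big)\le\delta^\alpha ,
\]
except for a set of measure at most $\exp(-\delta^{-\alpha})$.
\end{theorem}

\subsection{The general setting}

A \emph{well} of $U_s$ is a nonempty compact connected set $W\subset B$ such that $U_s$ is constant on $W$ and strictly larger at all other points of a neighbourhood of $W$. Strict local minima are wells, and so is the circle of minima of a Mexican hat potential.

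A \emph{stable branch} is a family $(W_s)_{s\in J}$, where $J\subset[0,1]$ is an interval containing $0$ and $W_s$ is a well of $U_s$, which has no jumps: every neighbourhood of $W_s$ contains $W_{s'}$ for all $s'\in J$ close to $s$. Its \emph{lifetime} is $\sup J$, and its \emph{graph} is $\{(s,x):s\in J,\ x\in W_s\}$. It is \emph{maximal} if it has no extension to a larger interval. A maximal branch may end before $s=1$, for instance at a fold. We fix a well $W_0$ of $U_0$ and consider the stable branches which start at $W_0$.

\begin{as}\label{as:saddle}
Every well $W_{\bar s}$ with $\bar s<1$ on such a branch has a neighbourhood $\caN$ with the following property. For all $s>\bar s$ close to $\bar s$, each critical point of $U_s$ in $\caN$ either lies in a well or is a strict saddle.
\end{as}

No nondegeneracy is required of the wells, nor of any critical point at the time $\bar s$ itself. The assumption holds whenever $U_s$ is a Morse function for all but finitely many $s$.

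\begin{theorem}\label{thm:general}
Let Assumptions~\ref{as:analytic} and~\ref{as:saddle} hold. Then finitely many maximal stable branches start at $W_0$, and their lifetimes are positive. There are $\alpha,\delta_0>0$ such that for all $0<\eps\le\delta\le\delta_0$ there is a set $\caE$ of solutions, of measure at most $\exp(-\delta^{-\alpha})$, with the following property. For every solution not in $\caE$ with
\[
\dist(x(0),W_0)+|p(0)|\le\delta,
\]
one of these branches, with graph $\mathcal G$ and lifetime $T$, satisfies
\begin{equation}\label{eq:main}
\dist\big((s,x(s)),\mathcal G\big)+|p(s)|\le\delta^\alpha\qquad\text{for }0\le s\le T-\delta^\alpha .
\end{equation}
If this branch is defined on $[0,1]$, the estimate holds on $[0,1]$. If no strict saddles occur in Assumption~\ref{as:saddle}, then $\caE$ is empty.
\end{theorem}

The estimate is uniform as $\eps\to0$ with $\delta$ fixed. One may also take $\delta=\eps$ and draw the initial condition uniformly from a ball of radius $\eps^k$, $k\geq2$, around a point of $W_0\times\{0\}$. The probability of failure is then $O(\eps^\infty)$. The exponent $\alpha$ has to depend on $U$, as the potentials $x^{2k}$ show, and we make no attempt to optimize it.

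\begin{rem}
Up to a normalization, the simulated bifurcation potential of~\cite{GTD} is
\[
U_s(x)=\sum_{i=1}^n\Big(\frac{x_i^4}4+\frac{1-a(s)}2x_i^2\Big)-\frac12x\cdot\mathsf Jx,
\]
where $a$ is a nonconstant affine function. It satisfies Assumption~\ref{as:saddle} for \emph{every} symmetric matrix $\mathsf J$. Indeed, with $x=\sqrt a\,y$ the critical points solve $y_i^3-y_i=a^{-1}((\mathsf J-1)y)_i$. As $a\to\infty$, all complex solutions approach $\{0,\pm1\}^n$ and are therefore nondegenerate. By Chevalley's theorem, the set of $a\in\mathbb C$ with a degenerate complex critical point is finite or cofinite. Hence it is finite.
\end{rem}

A degenerate saddle can trap far more solutions than Theorem~\ref{thm:general} permits.

\begin{prop}\label{prop:example}
Let $x=(z,y)\in\R\times\R^2$, $B=\{|x|<2\}$, $W_0=\{0\}$ and
\[
U_s(x)=|y|^4+z^2|y|^2+z^8-sz^6 .
\]
The maximal stable branches are $z=\pm\sqrt{3s/4}$, $y=0$, $s\in[0,1]$. There is $c>0$ such that, for all small $\delta$ and all $\eps>0$, the solutions with $|x(0)|+|p(0)|\le\delta$ and $\sup_{[0,1]}|z|\le\delta$ have measure at least $c\delta^9$.
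\end{prop}

\subsection{Outline of the paper}

Section~\ref{sec:general} contains the proof of Theorem~\ref{thm:general}. Theorems~\ref{thm:isolated} and~\ref{thm:ground} are deduced from it in Sections~\ref{sec:isolated} and~\ref{sec:ground}, and Proposition~\ref{prop:example} is proved in Section~\ref{sec:example}.

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

\subsection{Outline of the proof}

The wells vary continuously outside finitely many singular times $s_j$. We control the energy by viewing the system in a frame which moves along a vector field $X$ on configuration space. The generator of this motion is $p\cdot X(x)$, and for smooth $X$ the corrected energy obeys
\begin{equation}\label{eq:corrected}
\frac{d}{ds}\big(H-\eps\,p\cdot X(x)\big)=(\partial_s+X\cdot\nabla)U-p\cdot DX\,p .
\end{equation}

\paragraph{Step 1: Following a well.}
Let $c(s)$ be the level of a family of wells and let $F=U-c$. Between singular times we find Lipschitz fields with $|(\partial_s+X\cdot\nabla)F|\le C|F|$. By~\eqref{eq:corrected}, the relative energy $H-c$ then satisfies a Gr\"onwall inequality. Its constant is of order $1/\tau$ at time $s_j+\tau$. The estimate is therefore useful only for a solution which has been \emph{captured}, meaning that at some time $s_j+\tau$ it is within $\tau^Q$ of rest in a well, with $Q$ large.

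\paragraph{Step 2: Capture.}
A priori, the energy at time $s_j+\tau$ is only within $O(\tau)$ of the bottom. However, all the features of the potential which emerge from the singularity have sizes that are nonnegative powers of $\tau$. They expand, and expansion cools the particle. We make this precise by constructing a frame which is monotone up to a small error, so that the last term of~\eqref{eq:corrected} has a sign. This yields a bounded Lyapunov function which decreases at a fixed rate in the variable $-\log|\log\tau|$, unless the particle is nearly at rest. A particle nearly at rest is either captured or close to a saddle, and few solutions stay close to a saddle for long.

\paragraph{Comparison with earlier proofs.}
The Gr\"onwall argument of Step~1, for a relative energy corrected by $\eps$ times the generator of a moving frame, is the one used by Bachmann and Schraven~\cite{BS}. Their frame is Kato's parallel transport, and their relative bound comes from a spectral gap. Ours comes from Lipschitz geometry: Proposition~\ref{prop:lip} and Lemma~\ref{lem:filtration} are variants of the Lipschitz stratification theorems of Mostowski~\cite{Mostowski} and Parusi\'nski~\cite{Parusinski}. We prove them in the form we need. Related transport estimates are used in the autonomous problem in~\cite{BJK}. Virial fields with a nonnegative symmetrized derivative are Palamodov's tool for proving instability~\cite{Palamodov}. The main new ingredients are the construction of such fields in Proposition~\ref{prop:mono} and the capture argument built on it.

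\subsection{Tools from subanalytic geometry}

We call a set or a map \emph{definable} if it is globally subanalytic. The restriction of $U$ to $[0,1]\times\overline B$ is definable. We use the following standard facts~\cite{vdD,vdDM}. Definability is preserved by first order formulas. Definable choice, $C^k$ cell decomposition and Hardt's triviality theorem hold, also in families, and so does the \L ojasiewicz inequality. The frontier $\overline S\setminus S$ of a nonempty definable set has smaller dimension than $S$. A definable function $f$ of one variable $\tau>0$ has a convergent Puiseux expansion at $0$. In particular, if $f$ is positive, it lies between two powers of $\tau$ for small $\tau$.

The letters $c,C$ denote positive constants which may change from line to line. The next lemma is known, see~\cite{Parusinski} and, for the case $k=1$ in this form, \cite[Lemma~2.5]{BJK}.

\begin{lemma}\label{lem:log}
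Let $g_1,\dots,g_l$ be definable functions of $(b,y)\in\R^m\times\R^k$. There are a constant $C$ and a definable family of nonempty closed sets $\Sigma_b\subset\R^k$ of dimension less than $k$, off which the $g_i(b,\cdot)$ are $C^1$ and
\[
|\nabla_yg_i(b,y)|\le C\,\frac{|g_i(b,y)|}{\dist(y,\Sigma_b)} .
\]
\end{lemma}

\begin{proof}
Enlarging $\Sigma_b$ does no harm, so it suffices to treat one function $g$. Let $k=1$. By the preparation theorem~\cite{Parusinski,LR}, there is a definable family of finite sets $\Sigma_b$ such that $g=a|y-y_0|^\beta u$ on each complementary interval. Here $a$ does not depend on $y$, $y_0\in\Sigma_b$, $\frac12\le u\le2$, and $\beta$ belongs to a fixed finite set. We may assume that $g$ is $C^1$ and $|g'|$ is monotone on these intervals. Let $d=\dist(y,\Sigma_b)$. Then $|g|\le C|g(y)|$ on $[y-d/2,y+d/2]$, and $|g'|\geq|g'(y)|$ on one half of this interval. The mean value theorem gives the claim. For general $k$, apply this in each coordinate, and take the closure of the union of the exceptional sets and of the set where $g(b,\cdot)$ is not $C^1$.
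\end{proof}

We will construct vector fields on finite sets and globalize them by the following theorem. From now on $N=2^n$.

\begin{theorem}[Fefferman--Shvartsman {\cite[Theorem~1.1]{FS}}]\label{thm:FS}
Let $P$ be a metric space, let $\Phi(x)\subset\R^n$ be nonempty, compact and convex for each $x\in P$, and let $\lambda>0$. Suppose that every subset of $P$ with at most $N$ points carries a $\lambda$-Lipschitz map $X$ with $X(x)\in\Phi(x)$. Then there is such a map on $P$ with Lipschitz constant $\gamma\lambda$, where $\gamma$ depends only on $n$.
\end{theorem}

If $P\subset\R^n$, we extend the map to $\R^n$ by Kirszbraun's theorem and project onto a ball. This preserves both its Lipschitz constant and its supremum norm.

\subsection{Lipschitz frames}

\begin{prop}\label{prop:lip}
Let $O\subset\R^m\times\R$ be open and definable. Let $F(b,t,x)$ be $C^1$ near $O\times\overline B$ and definable on $O\times\overline B$. There are a constant $C$ and a definable family of nonempty finite sets $\Sigma_b\subset\R$ such that for each $(b,t)\in O$ there is $X:\R^n\to\R^n$ with $|X|\le C$, $\Lip X\le C$ and
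\[
\big|\dist(t,\Sigma_b)\,\partial_tF+X\cdot\nabla F\big|\le C|F|\qquad\text{on }\overline B .
\]
\end{prop}

\begin{proof}
For $\bx=(x_1,\dots,x_N)\in\overline B^N$, let $\Lambda(b,t,\bx)\in[0,\infty]$ be the infimum of all $\Lambda$ for which there are $w_i\in\R^n$ with
\begin{equation}\label{eq:finite}
|w_i|\le\Lambda,\qquad|w_i-w_j|\le\Lambda|x_i-x_j|,\qquad|\partial_tF+w_i\cdot\nabla F|\le\Lambda|F|\quad\text{at }x_i .
\end{equation}
Let $\Lambda(b,t)$ be its supremum over $\bx$. For $R>0$ choose definably $\bx=\bx(b,R,t)$ such that $\Lambda(b,t,\bx)\geq\min(R,\frac12\Lambda(b,t))$. We apply Lemma~\ref{lem:log} in the variable $t$, with parameters $(b,R)$, to $F(b,t,x_i)$ and to the components of $x_i$ and $x_i-x_j$, all extended by zero. It gives finite sets $\Sigma_{b,R}$, to which we add $0$, such that $w_i=\partial_tx_i$ satisfies~\eqref{eq:finite} with $\Lambda=C/\dist(t,\Sigma_{b,R})$. Thus
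\[
\min\big(R,\tfrac12\Lambda(b,t)\big)\le C/\dist(t,\Sigma_{b,R}).
\]
For fixed $b$ and large $R$ the elements of $\Sigma_{b,R}$ are definable functions of $R$, so they converge in $[-\infty,\infty]$. Their finite limits form a definable family $\Sigma_b$, and $\Lambda(b,t)\le2C/d$ with $d=\dist(t,\Sigma_b)$. If $d=0$ we take $X=0$. Otherwise we apply Theorem~\ref{thm:FS} on $\overline B$ to the sets defined by the first and last conditions in~\eqref{eq:finite} with $\Lambda=3C/d$, and multiply the resulting field by $d$.
\end{proof}

\subsection{Monotone frames}

The next result provides a frame along which the exponent $\log G/\log\tau$ of a function $G$ is almost constant, and which almost never decreases distances.

\begin{prop}\label{prop:mono}
Let $G(\tau,x)$ be positive and $C^2$ near $(0,\tau_0)\times\overline B$, and definable on this set. Put $\theta=\log G$ and let $\eta>0$. For every sufficiently small $\tau$ there is a Lipschitz field $X:\R^n\to\R^n$ with $|X|\le2$ and
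\begin{align}
(X(x)-X(y))\cdot(x-y)&\geq-\eta|x-y|^2&&\text{for }x,y\in\R^n,\label{eq:mono1}\\
\Big|\tau\partial_\tau\theta+X\cdot\nabla\theta-\frac{\theta}{\log\tau}\Big|&\le\eta&&\text{on }\overline B.\label{eq:mono2}
\end{align}
\end{prop}

The derivatives of $\theta$ are definable. Hence there is an integer $M\geq2$ such that $G$, $1/G$ and the first and second derivatives of $\theta$ are bounded by $\tau^{1-M}$ on $\overline B$ for small $\tau$. We put
\[
\ell=|\log\tau|,\qquad\beta(r)=\frac{\log r}{\log\tau}.
\]
A \emph{configuration} is a set of at most $N$ points of $\overline B$ with mutual distances at least $\tau^M$. In this subsection $o(1)$ refers to $\tau\to0$ and is uniform in all points and configurations. We first solve the problem on a configuration.

\begin{lemma}\label{lem:arc}
Every configuration carries a vector field $v=o(1)$ such that, at all its points $x\neq x'$,
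\begin{gather*}
\tau\partial_\tau\theta+v\cdot\nabla\theta=\beta(G)+o(1),\\
v(x')-v(x)=\beta(|x'-x|)\,(x'-x)+o(1)\,|x'-x| .
\end{gather*}
\end{lemma}

\begin{proof}
Fix the number of points and an integer $k$. The function $\beta_k(r)=\lfloor k\beta(r)\rfloor/k$ is semialgebraic in $(\tau,r)$ on the range $\tau^M\le r\le\tau^{-M}$. Replace $\beta$ by $\beta_k$ in the statement, and each $o(1)$ by a quantity of norm at most $2/k$. The set of pairs $(\tau,\bx)$ for which the modified statement fails is definable. If it contained points with arbitrarily small $\tau$, it would contain a definable curve $(\tau,\bx(\tau))$ defined for all small $\tau$. Put $v(x_i)=\tau\,dx_i/d\tau$. As the $x_i$ are bounded, their Puiseux expansions show that $v\to0$. For $f=G(\tau,x_i(\tau))$ and for $f=x_i-x_j$, they show that $\tau\,df/d\tau=\beta(|f|)f+o(|f|)$. So the modified statement holds on the curve for small $\tau$, a contradiction. Since $k$ is arbitrary, the lemma follows.
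\end{proof}

These fields are almost monotone, but Theorem~\ref{thm:FS} does not preserve monotonicity. We will show that they can be adjusted so as to differ from one explicit, almost monotone field by a field of small Lipschitz constant. The explicit field is built from the following filtration.

\begin{lemma}\label{lem:filtration}
There are $q,C$ and, for each $\tau\in(0,\tau_0)$, closed sets $\emptyset=S_0\subset S_1\subset\dots\subset S_q=\R^n$ with the following property. For $y\in S_a\setminus S_{a-1}$ and $d=\min(1,\dist(y,S_{a-1}))$ there is a linear subspace $T_y\subset\R^n$ such that:
\begin{enumerate}[(i)]
\item $|\dist(z,S_a)-\dist(z,y+T_y)|\le C|z-y|^2/d$ for all $z\in\R^n$;
\item for all $w_0\in T_y$ and $x_1,\dots,x_N\in\overline B$ there are $w_1,\dots,w_N\in\R^n$ such that, with $x_0=y$,
\[
|w_i-w_j|\le\frac{C}{d}|w_0||x_i-x_j|\quad(0\le i,j\le N),\qquad|w_i\cdot\nabla\theta(\tau,x_i)|\le\frac Cd|w_0|\quad(1\le i\le N).
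\]
\end{enumerate}
\end{lemma}

\begin{proof}
We construct the filtration from the top, starting with $S=\R^n$. All objects depend definably on $\tau$, so that the constants are uniform. Let $S$ be closed, of dimension at most $k$, with $k\geq1$. Up to a set of dimension less than $k$, it is a finite union of graphs $\Gamma$ of $C^2$ maps $\phi$ with $|D\phi|\le C$, over open subsets $O$ of coordinate $k$-planes. To see this, partition the $k$-dimensional regular locus according to the coordinate plane onto which the tangent space projects with the largest Jacobian, and apply cell decomposition.

For $y\in\Gamma$ let $T_y$ be the tangent space. Let $\Lambda(y,\bx)$ be the infimum of the constants which can replace $C/d$ in (ii) for a given $\bx\in\overline B^N$. The choice $w_i=w_0$ shows that $\sup_\bx\Lambda(y,\bx)<\infty$. Choose definably $\bx(y)$ attaining at least half of this supremum. Regard $y$ as a function of its projection $u\in O$, and apply Lemma~\ref{lem:log} to $G(\tau,x_i)$ and to the components of $D\phi$ and of $x_i-x_j$, $0\le i,j\le N$. We include $\partial O$ in the resulting set $\Sigma$, and remove from $\Gamma$ the part lying over $\Sigma$.

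Having done this for all the graphs $\Gamma_1,\Gamma_2,\dots$, let $S'$ be the closure of the union of their frontiers and of $S\setminus\bigcup_i\Gamma_i$. Its dimension is less than $k$. The closed sets $S'\cup\Gamma_1\cup\dots\cup\Gamma_i$ increase from $S'$ to $S$, and we take them as members of the filtration. The segment from $u$ to a nearest point of $\Sigma$ lifts to a path in $\Gamma$ which ends at a frontier point. Therefore
\[
d\le\dist(y,S')\le C\dist(u,\Sigma).
\]
Taking for $w_i$ the derivative of $x_i(y)$ in the direction $w_0$, we get $\Lambda(y,\bx(y))\le C/d$. This gives (ii) for every $\bx$. Moreover, $\phi$ is defined on the ball of radius $cd$ around $u$ and satisfies $|D^2\phi|\le C/d$ there, and the points of $S_a$ at distance less than $d$ from $y$ lie on $\Gamma$. This gives (i) for $|z-y|\le cd/2$. For other $z$ it is trivial, since both distances are at most $|z-y|$.

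We continue with $S'$ in place of $S$. When $k=0$, the set $S$ has boundedly many points. We add them one at a time, with $T_y=\{0\}$.
\end{proof}

\begin{lemma}\label{lem:model}
There is a smooth gradient field $X_0$ on $\R^n$ with $X_0=o(1)$, $|DX_0|\le C$ and $DX_0\geq-o(1)$, which has the following property. Given two points $x\neq x'$ of a configuration, there is a field $w$ on the configuration with $\Lip w=o(1)$, $w\cdot\nabla\theta=o(1)$ and
\begin{equation}\label{eq:model}
X_0(x')-X_0(x)+w(x')=\beta(|x'-x|)\,(x'-x)+o(1)\,|x'-x| .
\end{equation}
\end{lemma}

\begin{proof}
Let $d_a=\min(1,\dist(\cdot,S_a))$, so that $1=d_0\geq d_1\geq\dots\geq d_q=0$. For $0<\rho\le1$ put $\psi_\rho(z)=\frac12d_a(z)^2$, where $a$ is the first index with $d_a(z)<\rho$. Let $\Psi_\rho$ be the convolution of $\psi_\rho$ with a standard mollifier supported in the ball of radius $\rho/4$. Since $0\le\psi_\rho\le\rho^2$, we have $|\nabla\Psi_\rho|\le C\rho$ and $|D^2\Psi_\rho|\le C$. We define
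\[
X_0=\frac1\ell\int_{\tau^M}^1\nabla\Psi_\rho\,\frac{d\rho}\rho ,
\]
so that $|X_0|\le C/\ell$ and $|DX_0|\le CM$.

Fix $x\in\R^n$. We say that $\rho$ has \emph{type} $a$ if $\ell\,d_a(x)\le\rho\le d_{a-1}(x)/\ell$. A scale with no type is within a factor $\ell$ of some $d_a(x)$. Such scales have $\frac{d\rho}\rho$-measure $O(\log\ell)=o(\ell)$. Suppose that $\rho$ has type $a$. Let $y_a$ be a point of $S_a$ nearest to $x$, chosen independently of $\rho$. Then
\begin{equation}\label{eq:type}
|y_a-x|\le\rho/\ell,\qquad d_{a-1}(y_a)\geq\ell\rho/2 .
\end{equation}
Let $P_a$ be the orthogonal projection onto $T_{y_a}$. For $|z-x|\le\rho/2$ we have $d_a(z)<\rho\le d_{a-1}(z)$, and Lemma~\ref{lem:filtration}(i) gives $\psi_\rho(z)=\frac12|(1-P_a)(z-y_a)|^2+O(\rho^2/\ell)$. Consequently
\begin{equation}\label{eq:hess}
D^2\Psi_\rho(z)=1-P_a+O(1/\ell)\qquad\text{for }|z-x|\le\rho/4 .
\end{equation}
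Integrating over $\rho$ at $z=x$ we find $DX_0\geq-o(1)$.

Now let $x,x'$ belong to a configuration and put $\xi=x'-x$. The scales $\rho\le4|\xi|$ contribute $O(|\xi|/\ell)$ to $X_0(x')-X_0(x)$. The remaining scales have $\frac{d\rho}\rho$-measure $\ell\beta(|\xi|)+O(1)$. Let $\ell\mu_a$ be the measure of those among them which have type $a$, so that $0\le\mu_a\le M$. By~\eqref{eq:hess},
\[
X_0(x')-X_0(x)=\beta(|\xi|)\,\xi-\sum_a\mu_aP_a\xi+o(1)|\xi| .
\]
If $\mu_a>0$, then~\eqref{eq:type} shows that $|\xi|$ and $|x'-y_a|$ are both $O(d_{a-1}(y_a)/\ell)$. Lemma~\ref{lem:filtration}(ii), with $y=y_a$ and $w_0=P_a\xi$, then gives a field $w^a$ on the configuration with
\[
\Lip w^a=O(1/\ell),\qquad w^a\cdot\nabla\theta=O(1/\ell),\qquad w^a(x')=P_a\xi+O(|\xi|/\ell).
\]
We take $w=\sum_a\mu_aw^a$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mono}]
Given a configuration, choose a spanning tree of minimal total length, and a root. For each edge $e$, leading from a parent $x$ to its child $x'$, let $w^e$ be the field of Lemma~\ref{lem:model}. With $v$ from Lemma~\ref{lem:arc}, define on the configuration
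\[
Z(y)=v(y)-X_0(y)-\sum_ew^e(y),
\]
where the sum runs over the edges between the root and $y$. For an edge $e$ from $x$ to $x'$, the edges above it contribute $o(1)|x'-x|$ to $Z(x')-Z(x)$. By Lemma~\ref{lem:arc} and~\eqref{eq:model}, so do the other terms taken together. By minimality, no edge on the path between two vertices is longer than their distance. Hence $\Lip Z=o(1)$. As $Z=o(1)$ at the root, $|Z|\le1$. Finally, since $w^e\cdot\nabla\theta=o(1)$,
\begin{equation}\label{eq:constraint}
\big|\tau\partial_\tau\theta+(X_0+Z)\cdot\nabla\theta-\theta/\log\tau\big|\le o(1)
\end{equation}
on the configuration.

Let $P$ be a maximal $\tau^M$-separated subset of $\overline B$. At each point of $P$, the conditions $|Z|\le1$ and~\eqref{eq:constraint} define a compact convex set of values of $Z$. Theorem~\ref{thm:FS} gives a field $Z$ on $\R^n$ with $|Z|\le1$ and $\Lip Z=o(1)$ which satisfies~\eqref{eq:constraint} on $P$. Then $X=X_0+Z$ satisfies $|X|\le2$ and~\eqref{eq:mono1}. The left side of~\eqref{eq:constraint} has Lipschitz constant $O(\tau^{1-M})$ on $\overline B$, and every point of $\overline B$ is within $\tau^M$ of $P$. This gives~\eqref{eq:mono2}.
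\end{proof}

\subsection{A priori estimates}

The critical set of $U_s$ in $\overline B$ has finitely many connected components, and $U_s$ is constant on each. It follows that every well is one of these components. Given a well $W$ of $U_{\bar s}$, we let $\caN$ be its open $r$-neighbourhood, with $r$ so small that $\overline\caN\subset B$ and that $U_{\bar s}>U_{\bar s}(W)$ and $\nabla U_{\bar s}\neq0$ on $\overline\caN\setminus W$. For $s$ close to $\bar s$, the function $U_s$ has no critical point on $\partial\caN$. The components of its set of minimizers on $\overline\caN$ are then wells.

\begin{lemma}\label{lem:apriori}
There are $C,\vartheta>0$ such that the following holds for small $\mu$. If $\dist(x,W)+|p|\le\mu$ at some time in $[\bar s-\mu,\bar s+\mu]$, then throughout this interval
\[
x\in\caN,\qquad|H-U_{\bar s}(W)|+K\le C\mu,\qquad\dist(x,W)+|p|\le C\mu^\vartheta .
\]
\end{lemma}

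\begin{proof}
By~\eqref{eq:balance} we have $K+U_{\bar s}(x)-U_{\bar s}(W)=O(\mu)$ on the interval. Hence $x$ cannot reach $\partial\caN$. Inside $\caN$ both $K$ and $U_{\bar s}(x)-U_{\bar s}(W)$ are nonnegative, so both are $O(\mu)$. The last bound is the \L ojasiewicz inequality.
\end{proof}

The frames constructed above have no regularity in time, so we freeze them on short intervals. Given $\eps\le\delta$, we cut the time intervals under consideration into \emph{windows} of equal length $\Delta\in[\sqrt\delta,2\sqrt\delta]$. We write $\av{\cdot}$ for the mean along the solution over a window.

\begin{lemma}\label{lem:virial}
Let $X$ be a bounded Lipschitz field with
\[
\lambda_-|x-y|^2\le(X(x)-X(y))\cdot(x-y)\le\lambda_+|x-y|^2 .
\]
If $|p|\le1$ on a window, then
\[
2\lambda_-\av K-2\|X\|_\infty\Delta\le\av{X\cdot\nabla U}\le2\lambda_+\av K+2\|X\|_\infty\Delta .
\]
\end{lemma}

\begin{proof}
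The function $X(x(s))$ is Lipschitz, and almost everywhere
\[
\eps\frac d{ds}\big(p\cdot X(x)\big)=-X\cdot\nabla U+\eps^2x'\cdot\frac d{ds}X(x).
\]
The last term lies between $\lambda_-|p|^2$ and $\lambda_+|p|^2$. Take the mean and use $\eps/\Delta\le\Delta$.
\end{proof}

We will only use windows at a distance $\tau\geq h$ from the singular times, where
\[
h=\delta^b .
\]
Freezing $s$ and $H$ on a window causes errors $O(\Delta\tau^{-C})$. The exponent $b>0$ is always chosen after all other exponents. It is taken so small that these errors, and with them $\eps$, are below any prescribed power of $\tau$.

\subsection{Following a well}

\begin{lemma}\label{lem:structure}
There are times $0=s_0<s_1<\dots<s_k=1$ such that over each interval $(s_j,s_{j+1})$ the wells form finitely many disjoint definable families $W_s$, continuous in the Hausdorff distance, with $C^2$ levels $c(s)=U_s(W_s)$. For each family, $F=U-c(s)$ has the following properties.
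\begin{enumerate}[(i)]
\item Let $d(s)=\min(s-s_j,s_{j+1}-s)$. For each $s$ there is a field $X$ with $|X|+\Lip X\le C/d(s)$ and $|\partial_sF+X\cdot\nabla F|\le C|F|/d(s)$ on $\overline B$.
\item There are integers $A_0\geq2$, $A_1\geq3$ such that, for small $\tau$ and $d(s)\geq\tau$, the tube $\{x:\dist(x,W_s)\le\tau^{A_0}\}$ lies in $B$, $F\geq0$ on it, and $F\geq\tau^{A_1}$ where $\dist(x,W_s)=\tau^{A_0}$. Moreover, $|c'(s)|\le C$ and $|c''(s)|\le\tau^{-A_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Hardt's theorem, the components of the critical sets form disjoint continuous definable families over the intervals of a finite partition. For each family, being a well is a definable condition on $s$. After refining the partition, it holds on a whole interval or nowhere on it, and $c$ is $C^2$. Adding to the partition the points given by Proposition~\ref{prop:lip}, with $t=s$, we obtain (i). At a point of $W_s$, (i) reads $c'=\partial_sU$, so $c'$ is bounded.

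Let $r(s)$ be the supremum of the $r\le1$ such that the $r$-neighbourhood of $W_s$ lies in $B$ and $F>0$ on it away from $W_s$. This is a positive definable function, and after a last refinement it is continuous. Its minimum over $\{d(s)\geq\tau\}$ is positive and definable in $\tau$, hence larger than some $\tau^{A_0}$. The set of $(s,x)$ with $d(s)\geq\tau$ and $\dist(x,W_s)=\tau^{A_0}$ is compact. So the minimum of $F$ on it is positive and definable in $\tau$, hence at least a power of $\tau$. The bound on $c''$ follows in the same way.
\end{proof}

\begin{prop}\label{prop:follow}
Let $W_s$ be one of these families. The following holds if $Q$ is large enough, $b$ is small enough, and $\tau\geq\delta^b$ is small enough. If $\eps\le\delta$ and a solution satisfies
\begin{equation}\label{eq:captured}
\dist(x,W_{s_j+\tau})\le\tau^Q,\qquad|p|\le\tau^Q\qquad\text{at time }s_j+\tau,
\end{equation}
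then $\dist(x(s),W_s)+|p(s)|\le\tau$ for all $s\in[s_j+\tau,s_{j+1}-\tau]$.
\end{prop}

\begin{proof}
The relative energy $e=H-c=K+F$ satisfies $e'=\partial_sF$, and initially $e\le C\tau^{2Q}$. Consider the solution until $\dist(x(s),W_s)$ first reaches $\tau^{A_0}$ or $|p|$ first reaches $1$. Until then $0\le F,K\le e$. On a window $[s,s+\Delta]$ we use the field of Lemma~\ref{lem:structure}(i) at time $s$. By Lemma~\ref{lem:virial},
\[
\frac{e(s+\Delta)-e(s)}\Delta=\av{\partial_sF+X\cdot\nabla F}-\av{X\cdot\nabla U}\le\frac{C_1}{d(s)}\,e(s)+O(\Delta\tau^{-C}),
\]
with $C_1$ independent of $Q$. The sum of $\Delta/d(s)$ over all windows is at most $3|\log\tau|$, and $e$ varies by $O(\Delta)$ within a window. The discrete Gr\"onwall inequality gives
\[
e\le C\tau^{2Q-3C_1}+O(\Delta\tau^{-C}).
\]
If $2Q>3C_1+A_1$ and $b$ is small, this is less than $\tau^{A_1}$. By Lemma~\ref{lem:structure}(ii), the distance never reaches $\tau^{A_0}$, and $|p|^2\le2\tau^3$.
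\end{proof}

\subsection{Capture after a singular time}

Let $W$ be a well of $U_{s_j}$, $s_j<1$, which lies on a stable branch starting at $W_0$. We take $\caN$ small enough for Assumption~\ref{as:saddle}. In this subsection we use $\tau=s-s_j$ as the time variable and normalize the level of $W$ to be $0$. A solution is \emph{captured at time $\tau$} if~\eqref{eq:captured} holds for a well contained in $\caN$.

\begin{prop}\label{prop:capture}
For every sufficiently large integer $Q$ there is $\kappa\in(0,1)$ such that the following holds for small $b$, all sufficiently small $\delta$ and all $\eps\le\delta$. Outside a set $\caE$ of measure at most $\exp(-h^{-\kappa})$, every solution with $\dist(x,W)+|p|\le\delta$ at $\tau=0$ is captured at some time $\tau\in[h,h^\kappa]$. If $\caN$ contains no strict saddles for small $\tau>0$, then $\caE$ is empty.
\end{prop}

By Lemma~\ref{lem:apriori}, these solutions satisfy
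\begin{equation}\label{eq:small}
x\in\caN,\qquad|H|+|U|+K\le C\tau\qquad\text{for }h\le\tau\le h^\kappa .
\end{equation}
Let $\caC_\tau$ be the set of critical points of $U_\tau$ in $\overline\caN$, and $\caS_\tau$ the set of those which lie in no well. Both are compact, being unions of components of the critical set. By Assumption~\ref{as:saddle} and definability, there is $A_2\geq0$ such that for small $\tau$ the Hessian has an eigenvalue $\le-\tau^{2A_2}$ at each point of $\caS_\tau$. We require $Q\geq2A_2+3$. By compactness and definability, there is an integer $Q_1\geq2Q$ such that for small $\tau$
\begin{equation}\label{eq:loj}
x\in\overline\caN,\quad|\nabla U_\tau(x)|\le\tau^{Q_1-1}\quad\Longrightarrow\quad\dist(x,\caC_\tau)\le\tau^Q .
\end{equation}

We say that a solution is \emph{slow} at time $\tau$ if $|p|\le\tau^{Q_1}$ on $[\tau,\tau+\eps\tau^{-Q}]$. It \emph{lingers} at time $\tau$ if, in addition, $\dist(x(\tau),\caS_\tau)\le\tau^Q$. For a slow solution, integrating $\eps p'=-\nabla U$ over $[\tau,\tau+\eps]$ gives
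\[
|\nabla U_\tau(x(\tau))|\le C(\tau^{Q_1}+\eps)\le\tau^{Q_1-1}.
\]
By~\eqref{eq:loj}, \emph{a slow solution in $\caN$ either is captured or lingers}. Lingering is rare, by the usual invariant cone argument.

\begin{lemma}\label{lem:linger}
For small $\tau\geq h$, the solutions which linger at time $\tau$ have measure at most $\exp(-\tau^{-2})$.
\end{lemma}

\begin{proof}
Cover $\caS_\tau$ by $C\tau^{-nQ}$ balls of radius $\tau^Q$ with centres in $\caS_\tau$. Write the time as $\tau+\eps t$. A lingering solution stays within $3\tau^Q$ of one of the centres for $0\le t\le t_*=\tau^{-Q}$. Fix a centre and let $L$ be the Hessian of $U_\tau$ there. The difference $z$ of two such solutions satisfies
\[
\ddot z=-Lz+f,\qquad|f|\le C(\tau^Q+\eps t_*)|z|\le C\tau^Q|z| .
\]
Let $-\lambda_1^2$ be the lowest eigenvalue of $L$, so that $\lambda_1\geq\tau^{A_2}$. For one of the $n$ values $\nu=\lambda_1/4,\dots,\lambda_1/4^n$, there is no eigenvalue in $(-16\nu^2,-\nu^2)$. We work in an orthonormal eigenbasis. For an eigenvalue $-\lambda_i^2\le-16\nu^2$ we use the coordinates $\zeta_i^\pm=\dot z_i\pm\lambda_iz_i$. For an eigenvalue $a_i\geq-\nu^2$ we use $\dot z_i$ and $\max(a_i,\nu^2)^{1/2}z_i$. Let $u$ be the Euclidean norm of $\zeta^+$, and $v$ that of all the other coordinates. Then, almost everywhere,
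\[
\dot u\geq4\nu u-|f|,\qquad\dot v\le\nu v+|f|,\qquad|f|\le C\tau^Q\,\frac{u+v}\nu\le\frac\nu2(u+v).
\]
Where $u\geq v$, this gives $\dot u\geq3\nu u$ and $\dot v\le2\nu u$. So if $v(0)=0<u(0)$, then $u>v$ throughout, and $u(0)\le e^{-3\nu t_*}u(t_*)\le Ce^{-3\nu t_*}$.

The values at $t=0$ of the solutions under consideration form a bounded set. We have shown that every line parallel to the $\zeta_1^+$-axis meets it in a set of diameter at most $C\nu^{-1}e^{-3\nu t_*}$. Since $\nu t_*\geq c\tau^{-3}$, the claim follows from Fubini's theorem and summation over the centres.
\end{proof}

Let $\caE$ be the set of solutions whose lingering times in $[h,h^\kappa]$ have measure greater than $\sqrt\delta/4$. By Lemma~\ref{lem:linger} and Markov's inequality,
\[
|\caE|\le4\delta^{-1/2}\exp(-h^{-2\kappa})\le\exp(-h^{-\kappa})
\]
for small $\delta$. It is empty if $\caS_\tau$ is empty for small $\tau$. We next bound the kinetic energy from below. Put
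\[
A=4Q_1,\qquad\chi(u)=\sqrt{u^2+\tau^{2A}} .
\]

\begin{lemma}\label{lem:kinetic}
There are $\gamma_0>0$ and definable functions $c_1(\tau),\dots,c_m(\tau)=O(\tau)$, independent of $b$ and $\kappa$, with the following property. If a solution satisfying~\eqref{eq:small} is not in $\caE$ and is not captured during $[h,h^\kappa]$, then on each window $[\tau,\tau+\Delta]\subset[h,h^\kappa]$
\[
\av K\geq\gamma_0\min_i\chi\big(H(\tau)-c_i(\tau)\big).
\]
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:lip} to $F=E-U_\tau(x)$, with $t=E$ and with $\tau$ as the parameter. For small $\tau$ the elements of $\Sigma_\tau$ are definable functions $c_i(\tau)$. Take $E=H(\tau)$ and $d=\min_i|E-c_i(\tau)|$. We obtain a field with $|X|+\Lip X\le C$ and
\[
d\le X\cdot\nabla U_\tau+C|E-U_\tau|\qquad\text{on }\overline B.
\]
On the window, $E-U_\tau(x)=K+O(\Delta)$. Lemma~\ref{lem:virial} therefore gives $d\le C\av K+O(\Delta)$. Since $H=O(\tau)$, this remains true if we add the zero function to the list and discard those $c_i$ which are not $O(\tau)$.

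It remains to show that $\av K\geq\tau^A$. The solution is slow only when it lingers. Hence the times $\sigma$ in the first half of the window at which it is not slow have measure at least $\Delta/4$. For such $\sigma$ we have $|p|>\tau^{Q_1}$ somewhere in $[\sigma,\sigma+\eps\tau^{-Q}]$, and this interval lies in the window. As $|p'|\le C/\eps$, the integral of $K$ over it is at least $c\eps\tau^{3Q_1}$. Integrating in $\sigma$ we obtain
\[
\eps\tau^{-Q}\Delta\av K\geq c\,\Delta\,\eps\tau^{3Q_1}.
\]
Thus $\av K\geq c\tau^{3Q_1+Q}\geq\tau^A$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:capture}]
Suppose that a solution as in the statement is not in $\caE$ and is not captured during $[h,h^\kappa]$. Let
\[
g(u)=\arsinh(\tau^{-A}u),\qquad\text{so that}\qquad\partial_ug=\frac1{\chi(u)},\quad\tau\partial_\tau g=-\frac{Au}{\chi(u)} .
\]
Fix $i$ and put $f=U-c_i(\tau)$. The function $G=e^{g(f)}=\tau^{-A}(f+\chi(f))$ is positive, definable, and smooth for small $\tau>0$. Let $X$ be the field of Proposition~\ref{prop:mono} for this function, with $\eta=\min(\frac1{12},\frac{\gamma_0}{8m})$. Then~\eqref{eq:mono2} implies
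\begin{equation}\label{eq:Df}
\tau\partial_\tau f+X\cdot\nabla U\le\phi(f)+\eta\chi(f),\qquad\text{where}\quad\phi(u)=Au+\frac{\chi(u)g(u)}{\log\tau}.
\end{equation}
For $|u|\le C\tau$ we have $|g(u)|\le(A-1)|\log\tau|+O(1)$. On this range, for small $\tau$,
\[
\partial_u\phi\geq A-\frac{1+|g(u)|}{|\log\tau|}\geq\frac12 .
\]
Along the solution let $u_i=H-c_i=f+K$. Both $u_i$ and $f$ are $O(\tau)$ by~\eqref{eq:small}, and $\chi$ is $1$-Lipschitz. So the right side of~\eqref{eq:Df} is at most $\phi(u_i)+\eta\chi(u_i)-(\frac12-\eta)K$.

On a window $[\tau,\tau+\Delta]$ we use the field at time $\tau$. By~\eqref{eq:mono1} and Lemma~\ref{lem:virial}, $\av{X\cdot\nabla U}\geq-2\eta\av K-4\Delta$. Since $u_i'=\partial_\tau f$, we obtain
\[
\tau\av{u_i'}\le\phi(u_i)+\eta\chi(u_i)-\tfrac14\av K+O(\Delta\tau^{-C}),
\]
where the terms that are not averaged are evaluated at time $\tau$. For $g_i=g(u_i)$ we have $\tau g_i'=(\tau u_i'-Au_i)/\chi(u_i)$, and hence
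\[
\tau\av{g_i'}\le\frac{g_i}{\log\tau}+\eta-\frac{\av K}{4\chi(u_i)}+O(\Delta\tau^{-C}).
\]
We sum over $i$ and use Lemma~\ref{lem:kinetic}. For $\Theta=\sum_ig_i$ this gives
\[
\tau\av{\Theta'}-\frac{\Theta}{\log\tau}\le m\eta-\frac{\gamma_0}4+O(\Delta\tau^{-C})\le-\frac{\gamma_0}8+O(\Delta\tau^{-C}).
\]
The Lyapunov function is $\mathcal L=\Theta/|\log\tau|$. It satisfies $|\mathcal L|\le mA$ and
\[
\mathcal L'=\frac1{\tau|\log\tau|}\Big(\tau\Theta'-\frac\Theta{\log\tau}\Big).
\]
Summing over the windows, we find for small $b$ and $\delta$ that
\[
-2mA\le\mathcal L(h^\kappa)-\mathcal L(h)\le-\frac{\gamma_0}{10}\int_h^{h^\kappa}\frac{d\tau}{\tau|\log\tau|}=-\frac{\gamma_0}{10}\log\frac1\kappa .
\]
This is impossible for $\kappa=\exp(-21mA/\gamma_0)$.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:general}}

The families of Lemma~\ref{lem:structure} are continuous and disjoint. A stable branch therefore coincides with one of them on $(s_j,s_{j+1})$, as far as it is defined. Let $W$ be a well at time $s_j<1$. For $s>s_j$ close to $s_j$ there is a well in $\caN$. Its family cannot cross $\partial\caN$ as $s\downarrow s_j$, so it accumulates only on $W$. It thus prolongs any branch which ends at $W$. It follows that there are finitely many maximal branches, each defined on $[0,1]$ or on $[0,s_j)$ with $j\geq1$.

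We now argue by induction on $j$. Suppose that the solution has followed a branch on $[0,s_j]$, and that
\[
\dist(x(s_j),W_{s_j})+|p(s_j)|\le\delta_j=\delta^{\alpha_j},\qquad0<\alpha_j\le1 .
\]
This holds for $j=0$ with $\alpha_0=1$. There are finitely many wells at time $s_j$ and finitely many families after it. So we can choose $Q$, then $\kappa$, then $b$, in such a way that Propositions~\ref{prop:follow} and~\ref{prop:capture} apply to all of them, with $\delta_j$ in place of $\delta$.

Unless the solution is exceptional, it is captured at a time $s_j+\tau$ with $\delta_j^b\le\tau\le\delta_j^{b\kappa}$. The capturing well belongs to a family $W_s$ which prolongs the branch. On $[s_j,s_j+\tau]$, Lemma~\ref{lem:apriori} bounds the left side of~\eqref{eq:main} by $\tau+C\tau^\vartheta$. On $[s_j+\tau,s_{j+1}-\tau]$, Proposition~\ref{prop:follow} bounds it by $\tau$.

Let $W_-$ be the set of accumulation points of $W_s$ as $s\uparrow s_{j+1}$. If $W_-$ is not contained in a well of $U_{s_{j+1}}$, the branch is maximal, with lifetime $s_{j+1}$, and we stop. Otherwise this well is $W_{s_{j+1}}$. The maximal distance from a point of $W_{s_{j+1}-\tau}$ to $W_{s_{j+1}}$ is definable in $\tau$ and tends to zero, so it is bounded by a positive power of $\tau$. By Lemma~\ref{lem:apriori},
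\[
\dist(x,W_{s_{j+1}})+|p|\le\delta^{\alpha_{j+1}}\qquad\text{on }[s_{j+1}-\tau,s_{j+1}]
\]
for some $\alpha_{j+1}\in(0,1]$. This completes the induction step.

Let $\caE$ be the union of the finitely many exceptional sets. Each has measure at most $\exp(-\delta^{-c})$ for some $c>0$, and all are empty if there are no strict saddles. The theorem follows by choosing $\alpha$ and $\delta_0$ small enough. \hfill$\square$

\section{Proof of Theorem~\ref{thm:isolated}}\label{sec:isolated}

A local minimum which is an isolated critical point is strict. Hence $(\{\omega_s\})_{s\in[0,1]}$ is a stable branch. Let $(W_s)_{s\in J}$ be any stable branch with $W_0=\{\omega_0\}$. The set of $s$ with $W_s=\{\omega_s\}$ is open in $J$, by the isolation hypothesis. It is also closed, since at a limit point $\omega_s\in W_s$, and $W_s$ is a connected set of critical points. So there is only one maximal branch, and Assumption~\ref{as:saddle} holds with no saddles. Theorem~\ref{thm:general} gives~\eqref{eq:main} on $[0,1]$ for all solutions under consideration.

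By Lemma~\ref{lem:structure}, the curve $\omega$ is definable. Being continuous, it is H\"older continuous. Thus $|x(s)-\omega_s|$ is bounded by a constant times a positive power of the distance from $(s,x(s))$ to the graph. It remains to decrease $\alpha$. \hfill$\square$

\section{Proof of Theorem~\ref{thm:ground}}\label{sec:ground}

The finitely many components of $M_s$ are wells, so Assumption~\ref{as:saddle} holds. We apply Theorem~\ref{thm:general} to each component of $M_0$. A well contains no strict saddle. Hence every family of Lemma~\ref{lem:structure} lies in $M_s$ for all but finitely many $s$, and by continuity for all $s$ in its interval. Its accumulation set at the right endpoint $s_{j+1}$ is connected and consists of minimizers. It is therefore contained in a component of $M_{s_{j+1}}$, which is a well. So all maximal branches are defined on $[0,1]$ and consist of minimizers. Since $U$ and $s\mapsto\min_{\overline B}U_s$ are Lipschitz, the claim follows from~\eqref{eq:main} after decreasing $\alpha$. \hfill$\square$

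\section{Proof of Proposition~\ref{prop:example}}\label{sec:example}

The critical points are given by $y=0$ and either $z=0$ or $z^2=3s/4$. For $s>0$ the last two are nondegenerate minima, while the origin is not a local minimum and has zero Hessian. This identifies the branches.

The angular momentum $L=y_1p_{y_2}-y_2p_{y_1}$ is conserved, and
\[
H_*:=K+|y|^4+z^2|y|^2\geq\frac{L^2}{2|y|^2}+|y|^4+z^2|y|^2 .
\]
The minimum of $2r^{-2}+r^4$ over $r>0$ equals $3$. Hence there is $\eta\in(0,1)$ such that
\begin{equation}\label{eq:barrier}
\tfrac12(2-\eta)^2r^{-2}+r^4+r^2\geq3+3\eta\qquad\text{for all }r>0 .
\end{equation}
For $\lambda>0$, let $O_\lambda$ be the set of initial conditions with
\[
|z|<\lambda,\qquad L>(2-\eta)\lambda^3,\qquad H_*<(3+\eta)\lambda^4 .
\]
The set $O_1$ is open and bounded, and it contains the point with $z=p_z=0$, $y=(1,0)$, $p_y=(0,2)$. The map $(x,p)\mapsto(\lambda x,\lambda^2p)$ sends $O_1$ to $O_\lambda$. Thus $O_\lambda$ has measure $c\lambda^9$, and $|x|+|p|\le C\lambda$ on it for $\lambda\le1$.

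Consider a solution starting in $O_\lambda$, with $\lambda$ small. As long as $x\in B$ and $|z|\le\lambda$, we have $|H-H_*|\le2\lambda^6$ and $|H'|\le\lambda^6$. Hence $H_*\le(3+2\eta)\lambda^4$, and in particular $|y|\le2\lambda$. At a time with $|z|=\lambda$, \eqref{eq:barrier} would give $H_*\geq(3+3\eta)\lambda^4$. Therefore $|z|<\lambda$ on $[0,1]$, for every $\eps$. It suffices to take for $\lambda$ a small multiple of $\delta$. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{BF}
M.~Born and V.~Fock.
\newblock Beweis des Adiabatensatzes.
\newblock {\em Zeitschrift f\"ur Physik}, 51:165--180, 1928.

\bibitem{Kato}
T.~Kato.
\newblock On the adiabatic theorem of quantum mechanics.
\newblock {\em Journal of the Physical Society of Japan}, 5:435--439, 1950.

\bibitem{AE}
J.~E. Avron and A.~Elgart.
\newblock Adiabatic theorem without a gap condition.
\newblock {\em Communications in Mathematical Physics}, 203:445--463, 1999.

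\bibitem{Nardini}
L.~Nardini.
\newblock A note on the convergence of singularly perturbed second order potential-type equations.
\newblock {\em Journal of Dynamics and Differential Equations}, 29:783--797, 2017.

\bibitem{BS}
S.~Bachmann and S.~Schraven.
\newblock Nonlinear adiabatic theorem for the Gross-Pitaevskii equation.
\newblock arXiv:2611.02231, 2026.

\bibitem{AKN}
V.~I. Arnold, V.~V. Kozlov, and A.~I. Neishtadt.
\newblock {\em Mathematical Aspects of Classical and Celestial Mechanics}.
\newblock Springer, third edition, 2006.

\bibitem{Neishtadt}
A.~Neishtadt.
\newblock Averaging method for systems with separatrix crossing.
\newblock {\em Nonlinearity}, 30:2871--2917, 2017.

\bibitem{Maree}
G.~J.~M. Mar\'ee.
\newblock Slow passage through a pitchfork bifurcation.
\newblock {\em SIAM Journal on Applied Mathematics}, 56:889--918, 1996.

\bibitem{Kristiansen}
K.~U. Kristiansen.
\newblock Periodic orbits near a bifurcating slow manifold.
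\newblock {\em Journal of Differential Equations}, 259:4561--4614, 2015.

\bibitem{LM}
P.~Lochak and C.~Meunier.
\newblock {\em Multiphase Averaging for Classical Systems}.
\newblock Springer, 1988.

\bibitem{GTD}
H.~Goto, K.~Tatsumura, and A.~R. Dixon.
\newblock Combinatorial optimization by simulating adiabatic bifurcations in nonlinear Hamiltonian systems.
\newblock {\em Science Advances}, 5:eaav2372, 2019.

\bibitem{Pawlowski}
J.~Paw{\l}owski, P.~Tarasiuk, J.~Tuziemski, {\L}.~Pawela, and B.~Gardas.
\newblock Toward quantum scaling advantage in approximate optimization.
\newblock arXiv:2505.22514, 2025.

\bibitem{Goto}
H.~Goto.
\newblock A combinatorial optimization algorithm born from quantum computation (in Japanese).
\newblock {\em Butsuri}, 75(2):83, 2020.

\bibitem{TSCS}
B.~Tyagi, F.~Suzuki, V.~A. Chernyak, and N.~A. Sinitsyn.
\newblock Asymmetry amplification by a nonadiabatic passage through a critical point.
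\newblock arXiv:2408.15897, 2024.

\bibitem{Sinitsyn}
N.~A. Sinitsyn.
\newblock Multivariable Painlev\'e-II equation: connection formulas for arbitrary system size.
\newblock arXiv:2609.14996, 2026.

\bibitem{LWXY}
B.~Liu, K.~Wang, D.~Xiao, and Z.~Yu.
\newblock Mathematical mechanism on dynamical system algorithms of the Ising model.
\newblock arXiv:2012.01156, 2020.

\bibitem{Agostiniani}
V.~Agostiniani.
\newblock Second order approximations of quasistatic evolution problems in finite dimension.
\newblock {\em Discrete and Continuous Dynamical Systems}, 32:1125--1167, 2012.

\bibitem{SS}
G.~Scilla and F.~Solombrino.
\newblock A variational approach to the quasistatic limit of viscous dynamic evolutions in finite dimension.
\newblock {\em Journal of Differential Equations}, 267:6216--6264, 2019.

\bibitem{Yuan}
X.~Yuan.
\newblock Zero-energy asymptotic motions and Arnold's instability problem.
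\newblock arXiv:2611.19880, 2026.

\bibitem{BJK}
T.~Beretti, A.~Jentzen, and B.~Kuckuck.
\newblock Resolution of the converse Lagrange--Dirichlet conjecture: Stability classification for locally definable potentials.
\newblock arXiv:2612.37970, 2026.

\bibitem{Mostowski}
T.~Mostowski.
\newblock Lipschitz equisingularity.
\newblock {\em Dissertationes Mathematicae}, 243, 1985.

\bibitem{Parusinski}
A.~Parusi\'nski.
\newblock Lipschitz stratification of subanalytic sets.
\newblock {\em Annales scientifiques de l'\'Ecole normale sup\'erieure}, 27:661--696, 1994.

\bibitem{Palamodov}
V.~P. Palamodov.
\newblock Stability of motion and algebraic geometry.
\newblock In {\em Dynamical Systems in Classical Mechanics}, American Mathematical Society Translations, Series 2, volume 168, pages 5--20, 1995.

\bibitem{vdD}
L.~van~den Dries.
\newblock {\em Tame Topology and O-minimal Structures}.
\newblock Cambridge University Press, 1998.

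\bibitem{vdDM}
L.~van~den Dries and C.~Miller.
\newblock Geometric categories and o-minimal structures.
\newblock {\em Duke Mathematical Journal}, 84:497--540, 1996.

\bibitem{LR}
J.-M. Lion and J.-P. Rolin.
\newblock Th\'eor\`eme de pr\'eparation pour les fonctions logarithmico-exponentielles.
\newblock {\em Annales de l'Institut Fourier}, 47:859--884, 1997.

\bibitem{FS}
C.~Fefferman and P.~Shvartsman.
\newblock Sharp finiteness principles for Lipschitz selections.
\newblock {\em Geometric and Functional Analysis}, 28:1641--1705, 2018.

\end{thebibliography}

\end{document}
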